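\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}

\begin{document}

\title{How much does Refined Algebraic Quantization\\ depend on the lapse?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiplying a constraint by a positive function, the lapse, does not change
the classical theory. It is shown that it can change the group averaging
inner product, even for the free relativistic particle, with an essentially
self-adjoint constraint and a smooth lapse arbitrarily close to one. The
effect is then bounded on arbitrary backgrounds. For lapses bounded above
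and below, convergent group averages define the same physical states, and
the optimal constant comparing their norms is found. The norms agree except
on a set of values of the mass, or cosmological constant, of packing
dimension zero. For almost every value, the logarithmic mean of the
regularized average converges to a lapse-independent limit. Weaker
statements are proved for unbounded lapses.
\end{abstract}

\section{Introduction}

Refined Algebraic Quantization (RAQ) turns a constraint into a Hilbert space
of solutions by averaging over the group which the constraint generates
\cite{Higuchi,Landsman,Aetal,Marolf}. A classical system, however, only
specifies where its constraint vanishes. The functions $\cal C$ and
$N{\cal C}$, with $N>0$, describe the same physics, but after quantization
they generate different groups. I would like to find out whether the
resulting Hilbert space remembers $N$.
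\medskip

I use the class of models in Embacher's account of the method
\cite{Embacher}. A model consists of a Lorentzian manifold $({\cal M},g)$
and a smooth real potential $U$. The constraint $C$ is a self-adjoint
extension of $-\nabla_\alpha\nabla^\alpha+U$ from the test space
$\Phi=C_0^\infty({\cal M})$ to ${\cal H}=L^2({\cal M})$. It will pay to
include a real parameter in the wave equation,
\begin{equation}
(C-E)\,\psi=0\,. \label{wave}
\end{equation}
For a particle, $E$ shifts the squared mass. In cosmology it is a multiple
of the cosmological constant, once the constraint has been divided by the
spatial volume.

The standard example is $C=\partial_t^2-\Delta+m^2$, $m>0$, $E=0$, on
Minkowski space of dimension $d+1\geq2$. With $k_0=(\vec k^2+m^2)^{1/2}$ and
\[
\psi=\int\frac{d^dk}{(2\pi)^{d/2}\sqrt{k_0}}
\Big(a(\vec k)e^{i(\vec k\vec x-k_0t)}+b(\vec k)e^{i(\vec k\vec x+k_0t)}\Big),
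\]
group averaging gives the Klein-Gordon product with the sign of its
negative frequency part reversed \cite{Higuchi,Embacher},
\begin{equation}
\|\psi\|_1^2=4\pi\int d^dk\,\big(|a(\vec k)|^2+|b(\vec k)|^2\big)\,.
\label{standard}
\end{equation}
The subscript records that the lapse is $1$.
\medskip

Now let $N$ be a smooth positive function on $\cal M$, put $W=1/N$, and
consider the rescaled constraint
\begin{equation}
C_{N,E}=N^{1/2}(C-E)N^{1/2}. \label{rescaled}
\end{equation}
After a change of measure this is again a model of the same class, with
metric $Wg$. With conformal operator ordering, (\ref{rescaled}) is precisely
the effect of rescaling the classical constraint \cite{Halliwell}. I call
the lapse {\it bounded} if both $N$ and $W$ are bounded. In that case
$C_{N,E}$ is self-adjoint on $W^{1/2}{\cal D}(C)$, and it is essentially
self-adjoint on $\Phi$ if $C$ is.

A solution $\psi$ of (\ref{wave}) corresponds to the solution $W^{1/2}\psi$
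of the rescaled constraint. To preserve the pairing, a test function $f$
must correspond to $N^{1/2}f$. In the original variables the regularized
group average is therefore the nonnegative quadratic form
\begin{align}
\eta^\eps_{N,E}(f)&=\int_{-\infty}^\infty\frac{d\lambda}{2\pi}\,
e^{-\eps|\lambda|}\,\la N^{1/2}f,e^{i\lambda C_{N,E}}N^{1/2}f\ra\nonumber\\
&=\frac1\pi\im\la N^{1/2}f,(C_{N,E}-i\eps)^{-1}N^{1/2}f\ra\,.\label{average}
\end{align}
Inner products are antilinear in the first entry. I say that the average
{\it converges} if (\ref{average}) has a finite limit $\eta_{N,E}(f)$ as
$\eps\downarrow0$ for every $f\in\Phi$. This limit equals the improper
$\lambda$-integral whenever the latter exists. By Loomis' converse of
Fatou's theorem \cite{Loomis}, the definition is equivalent to the spectral
prescription
$\delta(C_{N,E})=\lim_{r\to0}(2r)^{-1}1_{[-r,r]}(C_{N,E})$.

If the average converges, $\sqrt{\eta_{N,E}}$ is a continuous seminorm on
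$\Phi$ by the Banach-Steinhaus theorem. It vanishes on $(C-E)\Phi$, because
$\pi\eta^\eps_{N,E}((C-E)f)\le\eps\|W^{1/2}f\|^2$. Polarization yields the
rigging map. By Riesz' lemma the physical Hilbert space consists of the
distributions $\psi$ obeying $|\la\psi,f\ra|^2\le c\,\eta_{N,E}(f)$ for some
$c$ and all $f\in\Phi$, and the least such $c$ is the physical norm
$\|\psi\|_N^2$. These distributions solve (\ref{wave}), so different lapses
can be compared directly.
\medskip

The uniqueness theorem of Giulini and Marolf \cite{GM} concerns a fixed
group action and makes no such comparison. The closest earlier work is that
of Louko and Mart\'\i nez-Pascual \cite{LM}, extended to two constraints in
\cite{MP}. For a constraint {\it linear} in a momentum they showed that
rescaling has no effect as long as the operator stays essentially
self-adjoint. Kami\'nski, Lewandowski and Paw\l owski \cite{KLP} compared
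two lapses in a model of loop quantum cosmology. They found agreement for
negative cosmological constant and disagreement for positive cosmological
constant, where one of the two operators loses essential self-adjointness.

These results suggest that essential self-adjointness is all that is needed.
Section 2 shows that for quadratic constraints it is not, since a bounded
lapse can change (\ref{standard}) itself. It also gives the optimal bound on
this ambiguity. Section 3 shows that the ambiguity is nevertheless very
rare. The main result there, Theorem \ref{dimension}, confines it to a set
of $E$ of dimension zero, with no assumption on the symmetry, asymptotics or
causal structure of the background.

\section{Juggling with the lapse}

In this Section all lapses are bounded, and I suppress $E$. Moving the
factors $N^{1/2}$ into the resolvent gives
\begin{equation}
\pi\,\eta_N^\eps(f)=\im\la f,u\ra=\eps\la u,Wu\ra\,,\qquad
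u=(C-i\eps W)^{-1}f\,, \label{absorb}
\end{equation}
for any $f\in{\cal H}$. Thus the lapse only decides where in $\cal M$ the
$i\eps$ absorbs. A constant factor in $N$ can be moved into $\eps$ and does
not affect the limit.

Resolvents with a weight multiplying the spectral parameter are known to
produce Pick functions of several variables \cite{ATY}. Treating the weight
as a complex variable leads to the following inequality, on which most of
this paper rests.

\begin{lemma}\label{harnack}
Let $C$ be self-adjoint, and let $A,B$ be bounded positive operators with
bounded inverses such that $k^{-1}A\le B\le kA$. Then, for all $f$,
\[
k^{-1}\im\la f,(C-iA)^{-1}f\ra\le\im\la f,(C-iB)^{-1}f\ra
\le k\im\la f,(C-iA)^{-1}f\ra\,.
\]
\end{lemma}

\begin{proof}
Assume $k>1$ and put $A_s=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$, so that
$A_0=A$ and $A_1=B$. The operator in parentheses has its spectrum in
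$[k^{-1},k]$. Hence, for $s$ in the strip $|\im s|<\pi/(2\log k)$, the real
part of $A_s$ has a positive lower bound. Both $C-iA_s$ and its adjoint are
then bounded below, so $u_s=(C-iA_s)^{-1}f$ exists and is holomorphic in
$s$. The function $\im\la f,u_s\ra=\re\la u_s,A_su_s\ra$ is nonnegative and
harmonic. The map $s\mapsto k^s$ takes the strip conformally onto the right
half plane, and the points $0,1$ to $1,k$. Harnack's inequality for the half
plane gives the claim.
\end{proof}

\begin{theorem}\label{equivalence}
Let $N,N'$ be bounded lapses whose averages converge, and put
$\kappa=\sup(N/N')/\inf(N/N')$. Then the two physical Hilbert spaces consist
of the same solutions, and
\begin{equation}
\kappa^{-1/2}\,\|\psi\|_{N'}^2\le\|\psi\|_N^2\le
\kappa^{1/2}\,\|\psi\|_{N'}^2\,. \label{kappa}
\end{equation}
For every $\kappa>1$ the constants are optimal, already in Minkowski space.
\end{theorem}

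To obtain (\ref{kappa}), multiply $N$ by a constant so that
$\kappa^{-1/2}W'\le W\le\kappa^{1/2}W'$. Apply Lemma \ref{harnack} to
(\ref{absorb}), let $\eps\to0$ and pass to the dual norms. Optimality will
follow from the example to which I now turn.
\medskip

Take $C=\partial_t^2-\Delta+m^2$. Write timelike vectors as $x=\tau\omega$,
where $\tau>0$ and $\omega$ lies on the two-sheeted unit hyperboloid $S$.
The volume element is $\tau^dd\tau\,d\omega$. Put
\[
\vartheta=m\tau+\pi d/4\,.
\]
Denote the mean over $\tau$ of an almost periodic function by $\av$. The
subscripts $\ev$ and $\od$ denote the even and odd parts under $x\mapsto-x$,
or under $\omega\mapsto-\omega$.

\begin{theorem}\label{flat}
Let $w(\tau)$ be a uniform limit of real trigonometric polynomials with
arbitrary real frequencies, such that $\inf w>0$ and
$\av(w\sin2\vartheta)=0$. Let $N$ be a bounded lapse with $1/N=w(\tau)$ at
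all timelike points with $\tau\ge1$. Then the average converges, and
\begin{equation}
\eta_N(f)=\rho^{-1}\eta_1(f_\ev)+\rho\,\eta_1(f_\od)\,,\qquad
\rho=\left(\frac{\av(w\cos^2\vartheta)}{\av(w\sin^2\vartheta)}\right)^{1/2}.
\label{etaflat}
\end{equation}
Equivalently,
$\|\psi\|_N^2=\rho\|\psi_\ev\|_1^2+\rho^{-1}\|\psi_\od\|_1^2$. With
$\rho=e^r$ this reads
\begin{equation}
\|\psi\|_N^2=4\pi\int d^dk\,\Big(\cosh r\,\big(|a|^2+|b|^2\big)
+2\sinh r\,\re\big[a^*(\vec k)\,b(-\vec k)\big]\Big)\,. \label{new}
\end{equation}
\end{theorem}

The mechanism is a resonance. The term $\eps W$ is small, but it acts over
distances of order $1/\eps$, and a component of $W$ with frequency $2m$ in
$\tau$ converts outgoing into incoming waves at all velocities at once. A
related effect is known for periodic waveguides, where different limiting
absorption principles can select different solutions \cite{KS}. The
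antipodal mixing in (\ref{new}) resembles that of the de Sitter
$\alpha$-vacua \cite{Allen}.

\begin{proof}
{\it Step 1: the unscaled average.} I enlarge the test space to
$\Phi_1=\{f:(1+|t|)f\in{\cal H}\}$. Let $\hat f(p)=\int e^{-ip\cdot x}f\,dx$.
For $f\in\Phi_1$ and almost every $\vec k$, the function
$\hat f(\cdot,\vec k)$ is continuous, and by the Cauchy-Schwarz inequality
in $t$ its supremum is square integrable in $\vec k$. Moreover
\[
\frac1\pi\int\frac{\eps\,dp_0}{(k_0^2-p_0^2)^2+\eps^2}
=\re\,(k_0^2+i\eps)^{-1/2}\le\frac1m\,.
\]
Dominated convergence therefore gives
\begin{equation}
\eta_1(f)=\frac{m^{d-1}}{2(2\pi)^{d+1}}\int_S|Tf|^2d\omega\,,\qquad
Tf(\omega)=\hat f(m\omega)\,, \label{trace}
\end{equation}
on all of $\Phi_1$. The map $T$ preserves parity.
\medskip

{\it Step 2: the scaled average on special test functions.} Suppose first
that $w$ is a trigonometric polynomial. Fix $A\in C_0^\infty(S)$ and a
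smooth $\chi(\tau)\in[0,1]$ which is $0$ for $\tau\le1$ and $1$ for
$\tau\ge2$. For a function $\varphi(\tau)$ put
$V[\varphi]=\chi\tau^{-d/2}\varphi A$, extended by zero outside the light
cone. Inside the cone
$C=\partial_\tau^2+(d/\tau)\partial_\tau-\tau^{-2}\Delta_S+m^2$, so
\begin{align}
(C-i\eps W)V[\varphi]&=V[\varphi''+m^2\varphi-i\eps w\varphi]+R[\varphi]\,,
\label{separate}\\
R[\varphi]&=\tau^{-d/2}\Big((2\chi'\varphi'+\chi''\varphi)A
-\frac{\chi\varphi}{\tau^2}\big(\Delta_S+\tfrac{d(d-2)}4\big)A\Big)\,.
\nonumber
\end{align}
Define
\begin{gather*}
w_c=2\av(w\cos^2\vartheta)\,,\qquad w_s=2\av(w\sin^2\vartheta)\,,\\
\gamma=\frac{\sqrt{w_cw_s}}{2m}\,,\qquad
\varphi_0=\cos\vartheta-i\rho\sin\vartheta\,.
\end{gather*}
The special test functions are $f_A=R[\varphi_0]=CV[\varphi_0]$. They belong
to $\Phi_1$, since $f_A=O(\tau^{-d/2-2})$ and $|t|=O(\tau)$ on their
support.

As $\av(w\sin2\vartheta)=0$, the part of $iw\varphi_0$ with frequencies
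$\pm m$ is $iw_c\cos\vartheta+\rho w_s\sin\vartheta$. This equals
$-2\gamma\varphi_0'$. Hence the equation
\[
\xi''+m^2\xi=2\gamma\varphi_0'+iw\varphi_0
\]
has no resonant term on the right, and it is solved by a trigonometric
polynomial $\xi$. The function
$\varphi_\eps=e^{-\gamma\eps\tau}(\varphi_0+\eps\xi)$ satisfies, uniformly
for $\tau\ge1$,
\begin{gather*}
\varphi_\eps''+m^2\varphi_\eps-i\eps w\varphi_\eps
=O(\eps^2e^{-\gamma\eps\tau})\,,\\
|\varphi_\eps-\varphi_0|+|\varphi_\eps'-\varphi_0'|=O(\eps\tau)\,.
\end{gather*}
For $\varphi=\varphi_\eps$, the first term on the right of (\ref{separate})
thus has norm $O(\eps^{3/2})$, while $\|R[\varphi_\eps]-f_A\|=O(\eps)$. Both
$v_\eps=V[\varphi_\eps]$ and $Cv_\eps$ are square integrable, so
$v_\eps\in{\cal D}(C)$. Since $\|(C-i\eps W)^{-1}\|=O(1/\eps)$, we obtain
\[
\|(C-i\eps W)^{-1}f_A-v_\eps\|=O(1)\,,\qquad\|v_\eps\|=O(\eps^{-1/2})\,.
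\]
Now (\ref{absorb}) gives
\begin{equation}
\pi\,\eta_N(f_A)=\lim_{\eps\to0}\eps\la v_\eps,Wv_\eps\ra
=\frac{w_c+\rho^2w_s}{4\gamma}\,\|A\|^2=m\rho\,\|A\|^2, \label{special}
\end{equation}
where $\|A\|$ is the norm in $L^2(S)$.
\medskip

{\it Step 3: their mass shell values.} For $\alpha\in C_0^\infty(S)$
consider the solution
$\psi_\alpha(x)=\int_S\alpha(\omega')e^{im\omega'\cdot x}d\omega'$. Its
spatial $L^2$ norm is bounded in $t$, and
$\la\psi_\alpha,f\ra=\int_S\alpha^*\,Tf\,d\omega$ for $f\in\Phi_1$. At
$x=\tau\omega$ the phase has the two nondegenerate critical points
$\omega'=\pm\omega$. Stationary phase yields
\[
\psi_\alpha(\tau\omega)=2\Big(\frac{2\pi}{m\tau}\Big)^{d/2}
\big(\alpha_\ev(\omega)\cos\vartheta-i\alpha_\od(\omega)\sin\vartheta
+O(1/\tau)\big)\,,
\]
and the differentiated formula for $\partial_\tau\psi_\alpha$, locally
uniformly in $\omega$. By Green's formula,
\begin{align*}
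\la\psi_\alpha,f_A\ra
&=\lim_{\tau\to\infty}\tau^d\int_S\big(\psi_\alpha^*\,
\partial_\tau V[\varphi_0]-V[\varphi_0]\,\partial_\tau\psi_\alpha^*\big)d\omega\\
&=-2im\Big(\frac{2\pi}m\Big)^{d/2}
\int_S(\rho\,\alpha_\ev^*+\alpha_\od^*)A\,d\omega\,.
\end{align*}
Thus $Tf_A=-2im(2\pi/m)^{d/2}(\rho A_\ev+A_\od)$, and (\ref{trace}) gives
\[
\pi\eta_1((f_A)_\ev)=m\rho^2\|A_\ev\|^2,\qquad
\pi\eta_1((f_A)_\od)=m\|A_\od\|^2.
\]
Comparison with (\ref{special}) proves (\ref{etaflat}) for $f=f_A$.
\medskip

{\it Step 4: approximation.} The functions $Tf_A$ are dense in $L^2(S)$.
Given $f\in\Phi_1$, we can therefore make $\eta_1(f-f_A)$ as small as we
like. By Lemma \ref{harnack},
\[
\limsup_{\eps\to0}\eta_N^\eps(f-f_A)\le(\sup N/\inf N)^{1/2}\,\eta_1(f-f_A)\,.
\]
The triangle inequality for the seminorms $\sqrt{\eta_N^\eps}$ now gives
convergence and (\ref{etaflat}) for $f$.

For general $w$, choose real trigonometric polynomials $w_j\to w$ uniformly,
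and remove their $\sin2\vartheta$ components, which tend to zero. Let $W_j$
equal $w_j$ in the region $\tau\ge1$ and $W$ elsewhere. The preceding steps
apply to $W_j$, as they used no smoothness of the weight outside that region
or across its boundary. Since $W_j/W\to1$ uniformly, Lemma \ref{harnack}
shows that the regularized averages for $W_j$ and $W$ differ by a factor
which tends to $1$ uniformly in $\eps$. Also $\rho_j\to\rho$, so
(\ref{etaflat}) follows. Finally, (\ref{new}) holds because $x\mapsto-x$
exchanges $a(\vec k)$ and $b(-\vec k)$.
\end{proof}

For a concrete case take $w=1+\beta\cos2\vartheta$ with $0<\beta<1$. Put
$W=1+\chi(2\tau)(w-1)$ inside the light cone and $W=1$ outside. This lapse
is smooth and Lorentz invariant, and it is uniformly close to $1$ for small
$\beta$. The rescaled constraint is essentially self-adjoint on $\Phi$. Yet
\[
\rho^2=\frac{2+\beta}{2-\beta}\neq1\,.
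\]
The change is not one of overall normalization. Positive and negative
frequencies are no longer orthogonal, and translations of $\psi$ are no
longer unitary. It follows that no prescription invariant under rescaling
can agree with group averaging throughout our class of models. This limits
the relation, anticipated in \cite{Embacher}, with the Faddeev-Popov inner
product \cite{Woodard}, whose formal measure has that invariance.
\medskip

Many masses can be affected at once. Given distinct $m_j>0$, take
\begin{equation}
w=1+\sum_j\beta_j\cos(2m_j\tau+\pi d/2)\,, \label{many}
\end{equation}
with $\beta_j>0$ so small that $\sum\beta_j<1$ and $w$ is smooth. Theorem
\ref{flat} applies for every $m>0$, and $\rho\neq1$ exactly when $m$ is one
of the $m_j$. These may be dense.
\medskip

It remains to show that (\ref{kappa}) is optimal. Put
\[
\tilde w_j=\cos^{2j}2\vartheta+1/j\,,\qquad
w_j=(\kappa\cos^2\vartheta+\sin^2\vartheta)\,\tilde w_j\,,
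\]
and extend both to $\cal M$ as above. The ratio of the two lapses then has
range $[1,\kappa]$. Both functions are even in $\vartheta$, so Theorem
\ref{flat} applies. The symmetry $\vartheta\mapsto\vartheta+\pi/2$ gives
$\tilde\rho_j=1$. The mean of $\cos^{2j}2\vartheta$ is of order $j^{-1/2}$,
so the normalized measure $\tilde w_j\,d\vartheta$ concentrates with equal
weights at $0$ and $\pi/2$ modulo $\pi$. Hence $\rho_j^2\to\kappa$. Even and
odd solutions approach the upper and the lower bound in (\ref{kappa}),
respectively. This completes the proof of Theorem \ref{equivalence}.

\section{Towards lapse independence --- on any background}

In the example the lapse had to be tuned to the mass. On a general
background there is no mode expansion, and it is not clear what tuning
should mean. Even so, the conclusion survives.

\begin{theorem}\label{dimension}
Let $N,N'$ be bounded lapses in any model $({\cal M},g,U)$, with any
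self-adjoint extension $C$. The set of $E\in\mathbb R$ at which both
averages converge and $\eta_{N,E}\neq\eta_{N',E}$ has packing dimension
zero. In particular it has Hausdorff dimension zero and Lebesgue measure
zero.
\end{theorem}

By (\ref{many}), this set can be dense in a half line. The idea of the proof
is that, on an interval of length $\eps$, the difference of the two
regularized averages is analytic in $E$ and cannot be a nonzero constant. It
can therefore be near such a constant at only a few places, and this happens
at every small scale.
\medskip

After multiplying the lapses by constants, assume $1\le W,W'\le q$. Fix
$f\in{\cal H}$ and define
\[
u_\eps(\zeta)=\frac1\pi\im\la f,(C-\zeta-i\eps W)^{-1}f\ra\,.
\]
Define $u'_\eps$ likewise with $W'$. (Primes are not derivatives in this
Section.) These functions are nonnegative and harmonic for $\im\zeta>-\eps$,
and on the real axis they are the two regularized averages. At $\zeta=E+iy$,
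$y>0$, the absorbing weights are $y+\eps W$ and $y+\eps W'$. They agree
within a factor $1+q\eps/y$, and the first agrees with $(y+\eps)W$ within a
factor $q$. Two applications of Lemma \ref{harnack} give
\begin{equation}
|u_\eps(E+iy)-u'_\eps(E+iy)|\le\frac{q\eps}y\,u_\eps(E+iy)
\le\frac{q^2\eps}y\,u_{y+\eps}(E)\,. \label{forget}
\end{equation}
The same holds with $u$ and $u'$ exchanged. Thus the two functions nearly
agree at heights $y\gg\eps$. The next lemma turns this into information on
the real axis.

\begin{lemma}\label{zeros}
Fix $M,Y>0$. Let $\cal K$ be the set of differences $D=v-v'$ of nonnegative
harmonic functions on $\im\zeta>-1$ such that
\[
v(0)\le M\,,\qquad v'(0)\le M\,,\qquad|2D(iY)-D(2iY)|\le\tfrac12\,.
\]
There is an integer $n\ge1$, depending only on $M$ and $Y$, with the
following property. For every $\theta>0$ there is $\sigma>0$ such that, for
each $D\in{\cal K}$, the set $\{x\in[-1,1]:|D(x)-1|\le\sigma\}$ is covered
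by $n$ intervals of length $2\theta$.
\end{lemma}

\begin{proof}
By Harnack's theorem, $\cal K$ is compact for locally uniform convergence,
and such convergence extends to all derivatives.

No $D\in{\cal K}$ equals $1$ on the whole real axis. Indeed, in the upper
half plane each of $v,v'$ is the Poisson integral of its boundary values
plus a multiple of $\im\zeta$. We would have $D=1+c\im\zeta$, and hence
$2D(iY)-D(2iY)=1$.

Suppose the number of solutions of $D(x)=1$ in $[-1,1]$ were unbounded on
$\cal K$. Choose $D_j\to D\in{\cal K}$ such that $D_j$ has at least $j$
solutions. By compactness of $[-1,1]$ there is a point $x_0$ in each of
whose neighbourhoods the number of solutions is unbounded in $j$. Rolle's
theorem shows that $D-1$ vanishes to infinite order at $x_0$ along the real
axis. It is real analytic, so it vanishes on the whole axis, which was just
excluded. Let $n$ bound the number of solutions.

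Fix $\theta$. Suppose that for every $j$ some $D_j\in{\cal K}$ had $n+1$
points in $[-1,1]$, at mutual distances at least $\theta$, where
$|D_j-1|\le1/j$. A limit point would then have $n+1$ distinct solutions.
Hence for some $\sigma$ the set in the lemma never contains more than $n$
points so separated. The intervals of radius $\theta$ about a maximal such
family cover it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
The space $\Phi$ is separable, and convergent averages are continuous on it.
Two different averages therefore differ on some member of a fixed countable
dense set. Packing dimension is stable under countable unions, so it is
enough to treat a single $f$. Write $\ell(E)$ and $\ell'(E)$ for the limits
of $u_\eps(E)$ and $u'_\eps(E)$. By symmetry and another countable union, it
suffices to consider, for a positive integer $M$, the set
\[
Z_M=\{E:\ \ell,\ell'\text{ exist and are finite},\ \ \ell<M(\ell-\ell')\}\,.
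\]

Put $Y=5q^2M$ and take $n$ from Lemma \ref{zeros}. Choose $0<\theta<1/2$ and
the corresponding $\sigma$. For rational $c>0$ and integers $j\ge1$, let
$Z_{c,j}$ be the set of $E$ such that, for all $\eps\le1/j$,
\[
u_\eps(E)\le Mc\,,\qquad u'_\eps(E)\le Mc\,,\qquad
|u_\eps(E)-u'_\eps(E)-c|\le\sigma c\,.
\]
These countably many sets cover $Z_M$, as one sees by taking $c$ close to
$\ell-\ell'$.

Let $I$ be an interval of length $\eps\le1/((2Y+1)j)$ containing a point
$E\in Z_{c,j}$, and put
\[
D(\zeta)=c^{-1}\big(u_\eps(E+\eps\zeta)-u'_\eps(E+\eps\zeta)\big)\,.
\]
By (\ref{forget}),
\[
|2D(iY)-D(2iY)|\le q^2M\Big(\frac2Y+\frac1{2Y}\Big)=\frac12\,,
\]
so $D\in{\cal K}$. Every point of $Z_{c,j}\cap I$ has the form $E+\eps x$
with $|x|\le1$ and $|D(x)-1|\le\sigma$. Hence $Z_{c,j}\cap I$ is covered by
$n$ intervals of length $2\theta\eps$.

Apply the same argument to each of these intervals which meets $Z_{c,j}$,
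and continue. After $k$ steps, $Z_{c,j}\cap I$ is covered by $n^k$ intervals
of length $(2\theta)^k\eps$. Its upper box dimension, and therefore its
packing dimension, is at most
\[
\frac{\log n}{\log(1/(2\theta))}\,.
\]
The same bound holds for the packing dimension of $Z_M$. Since neither $Z_M$
nor $n$ depends on $\theta$, we may let $\theta\to0$.
\end{proof}

So far convergence has been a hypothesis. For almost every $E$ it can be
dispensed with, if one averages over the scale of the regulator.

\begin{theorem}\label{logmean}
Let $N$ be a bounded lapse in any model. For almost every $E$ the unscaled
average converges, and for all $f\in\Phi$
\begin{equation}
\lim_{L\to\infty}\frac1L\int_{e^{-L}}^1\eta^\eps_{N,E}(f)\,\frac{d\eps}\eps
=\eta_{1,E}(f)\,. \label{log}
\end{equation}
\end{theorem}

The assertion about $N=1$ is the classical existence of generalized
eigenfunctions \cite{Berezanskii}. The new part is (\ref{log}). It rests on
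the near orthogonality of different scales, an idea familiar from the
boundary theory of Bloch functions \cite{Makarov}.

\begin{proof}
Use the notation above with $W'=1$. Then $u'_\eps(E)=(P_\eps*\mu_f)(E)$,
where $P_y$ is the Poisson kernel and $\mu_f$ is the spectral measure of $C$
in the state $f$. By Fatou's theorem this tends almost everywhere to the
density of the absolutely continuous part of $\mu_f$.

Suppose first that $f\in{\cal H}$ and that $\mu_f$ is absolutely continuous
with density at most $M$. Put $X_\eps=u_\eps-u'_\eps$. Lemma \ref{harnack}
and (\ref{forget}) give
\[
|X_\eps(E)|\le qM\,,\qquad|X_\eps(E+iy)|\le q^2M\eps/y\,.
\]
The weights $\eps(W-\frac12)$ and $\eps/2$ agree with $\eps$ within a factor
$2q$. Hence $|X_\eps(E-i\eps/2)|\le4q\,u'_\eps(E)$, and the integral of the
right hand side is $4q\|f\|^2$. The function $X_\eps$ is bounded and
harmonic for $\im\zeta\ge-\eps/2$, so convolution with $P_y$ shifts its
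argument by $iy$. For $\eps\le\delta$ it follows that
\[
\Big|\int X_\eps(E)X_\delta(E)\,dE\Big|
=\Big|\int X_\eps(E+\tfrac{i\delta}2)\,X_\delta(E-\tfrac{i\delta}2)\,dE\Big|
\le8q^3M\|f\|^2\,\frac\eps\delta\,.
\]
Therefore $L^{-1}\int_{e^{-L}}^1X_\eps\,d\eps/\eps$ has squared norm
$O(1/L)$ in $L^2(dE)$. This is summable along $L=j^2$, so along that
sequence the mean tends to zero almost everywhere. As $X_\eps$ is uniformly
bounded on the real axis, the same holds for $L\to\infty$ without
restriction. This proves (\ref{log}) for such $f$.

For general $f\in{\cal H}$ choose Borel sets $B_M$, whose union has full
measure, on which $\mu_f$ is absolutely continuous with density at most $M$.
The previous paragraph applies to $f_M=1_{B_M}(C)f$. For almost every
$E\in B_M$, Fatou's theorem gives $\eta^\eps_{1,E}(f-f_M)\to0$, and then
$\eta^\eps_{N,E}(f-f_M)\to0$ by Lemma \ref{harnack}. The triangle inequality
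transfers (\ref{log}) from $f_M$ to $f$.

It remains to choose the null set independently of $f\in\Phi$. On the test
functions supported in a given compact set, take a Sobolev norm
$\|\cdot\|_s$ of such high order that the embedding into $\cal H$ is
Hilbert-Schmidt. If $(e_j)$ is an orthonormal basis for this norm, then
$\nu=\sum_j\mu_{e_j}$ is a finite measure, and
\[
\eta^\eps_{N,E}(f)\le q\,\eta^\eps_{1,E}(f)\le q\,\|f\|_s^2\,(P_\eps*\nu)(E)\,.
\]
For almost every $E$ the last factor is bounded in $\eps$. Both limits in
the theorem then extend from a countable dense set of such $f$ to all of
them. Finally, exhaust $\cal M$ by countably many compact sets.
\end{proof}

Cosmologists often use lapses which are not bounded, such as powers of the
scale factor. Lemma \ref{harnack} is then unavailable, and self-adjointness
becomes a real issue \cite{LM,KLP}. If it is granted, a weaker form of lapse
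independence remains. Part (c) below is in the spirit of the Fatou theorems
along boundary curves of Nagel and Rudin \cite{NR}.

\begin{theorem}\label{unbounded}
Let $N$ be any smooth positive function. Suppose that $C$, and $C_{N,E}$ for
all $E$ in an open interval $J$, are essentially self-adjoint on $\Phi$. Let
$f\in\Phi$.
\begin{enumerate}
\item[(a)] For every continuous $h$ with compact support in $J$,
\[
\lim_{\eps\to0}\int h(E)\,\eta^\eps_{N,E}(f)\,dE=\la f,h(C)f\ra\,.
\]
\item[(b)] Suppose that $\eta^\eps_{N,E}(f)$ is bounded for $E\in J$,
$0<\eps\le1$, and converges for each $E\in J$. Then the limit equals
$\eta_{1,E}(f)$ almost everywhere in $J$, and at every point where it is
continuous in $E$.
\item[(c)] Let $G_\eps(E)=\la N^{1/2}f,(C_{N,E}-i\eps)^{-1}N^{1/2}f\ra$,
which is the average over half of the group up to a constant factor. At
almost every $E\in J$ where $G_\eps(E)$ has a finite limit, this limit is
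$\la f,(C-E-i0)^{-1}f\ra$. In particular $\eta_{N,E}(f)=\eta_{1,E}(f)$
there.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $W_j=\min(W,j)$ and $v_j=(C-\zeta-i\eps W_j)^{-1}f$ for $\im\zeta>0$.
Then
\[
\im\zeta\,\|v_j\|^2+\eps\|W_j^{1/2}v_j\|^2=\im\la f,v_j\ra\,,
\]
and $W_j=W$ on the support of $f$ for large $j$. By Montel's theorem a
subsequence converges weakly, for every $\zeta$, to a holomorphic function
$v_\eps(\zeta)$. This solves $(C-\zeta-i\eps W)v_\eps=f$ in the sense of
distributions. The Cauchy-Schwarz inequality, weak lower semicontinuity and
monotone convergence give
\[
\|v_\eps\|\le\|f\|/\im\zeta\,,\qquad
\|W^{1/2}v_\eps\|\le\|N^{1/2}f\|/\eps\,.
\]
Hence $F_\eps(\zeta)=\la f,v_\eps(\zeta)\ra$ is bounded and holomorphic,
with $\im F_\eps\ge0$ and $|F_\eps|\le\|f\|^2/\im\zeta$. It is therefore the
Stieltjes transform of the measure $\pi^{-1}\im F_\eps(E+i0)\,dE$, which has
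mass at most $\|f\|^2$.

Let $\zeta\to E\in J$ at fixed $\eps$. Each weak limit point $z$ of
$W^{1/2}v_\eps(\zeta)$ is a square integrable solution of
$(C_{N,E}-i\eps)z=N^{1/2}f$. By essential self-adjointness there is only one
such solution. Thus $F_\eps(E+i0)=G_\eps(E)$ on $J$.

Now let $\eps\to0$ at fixed $\zeta$. Each weak limit point $v$ of
$v_\eps(\zeta)$ solves $(C-\zeta)v=f$, and again the solution is unique.
Thus $F_\eps(\zeta)\to F(\zeta)=\la f,(C-\zeta)^{-1}f\ra$.

For measures of bounded mass, convergence of the Stieltjes transforms
implies vague convergence. This is (a). Under the hypotheses of (b),
dominated convergence then gives $d\mu_f=\eta_{N,E}(f)\,dE$ on $J$. A
Poisson integral recovers its density almost everywhere and at every point
of continuity, which proves (b).

For (c), the functions $(F_\eps+i)^{-1}$ are bounded by $1$ and converge to
$(F+i)^{-1}$ in the upper half plane. Poisson kernels span a dense subspace
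of $L^1(\mathbb R)$, so the boundary values converge in the weak-$*$
topology of $L^\infty(\mathbb R)$. Take $\eps=1/j$. On the measurable set
where $G_{1/j}(E)$ converges, dominated convergence identifies the pointwise
and the weak-$*$ limit almost everywhere.
\end{proof}

Lemma \ref{harnack}, and the arguments for fixed $f$ in Theorems
\ref{dimension} and \ref{logmean}, used only self-adjointness and operator
inequalities. They apply to any single constraint, including the difference
operators of loop quantum cosmology, with any bounded positive invertible
operator as the lapse.
\medskip

Some questions remain. I have not decided whether the exceptional set of
Theorem \ref{dimension} can be uncountable, or whether the mean in
(\ref{log}) can be omitted for wave operators. The results for unbounded
lapses need extra hypotheses, and several constraints are not treated at
all. For one constraint and bounded lapses, however, the outcome is
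definite: convergent group averages always agree on what the physical states
are, and they agree on the inner product outside a set of parameter values
of dimension zero, which need not be empty.

\end{document}
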